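\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}[1]{\mathbb{Q}(\sqrt{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fro}{\mathfrak{o}}
\newcommand{\Frp}{\mathfrak{p}}
\newcommand{\Fra}{\mathfrak{a}}
\newcommand{\Frb}{\mathfrak{b}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\comega}{\conj\omega}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ra}{\rightarrow}
\newcommand{\nra}{\not\rightarrow}
\newcommand{\Case}[1]{\medskip\noindent\textbf{Case #1}}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}

\title[A short classification of regular Hermitian lattices]
{A short classification of binary normal regular Hermitian lattices over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
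A positive definite Hermitian lattice is regular when the only obstructions to representing an
integer are local ones. We give a short proof, without machine computation, of the classification of
binary normal regular Hermitian lattices due to Kim, Kim and Park. The proof also corrects their
list: two of its $68$ lattices are not regular, and the other $66$ form the complete list.
\end{abstract}

\maketitle

\section{Introduction}

Congruences give necessary conditions for a form to represent an integer, and it is an old problem
to find the forms for which these conditions are sufficient. Dickson \cite{D1} named such positive
quadratic forms \emph{regular}. The diagonal ternary ones were determined by Dickson, Jones and Pall
\cite{D2}, \cite{JP}, and the general ternary ones were tabulated by Jagy, Kaplansky and Schiemann
\cite{JKS}.

For binary Hermitian lattices over imaginary quadratic fields, the universal ones were found first,
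by Earnest and Khosravani \cite{EK1}, Iwabuchi \cite{Iw}, and J.-H. Kim and Park \cite{KP}. Shorter
proofs of their universality are in \cite{Ko} and \cite{Pa}. Earnest and Khosravani \cite{EK2} showed
that the binary normal regular lattices are finite in number, and Rokicki \cite{Ro} studied the
diagonal ones. Then B. M. Kim, J. Y. Kim and Park \cite{KKP} gave a list of $68$ lattices. Theirs is
the only proof of the full classification that we know. In addition to the universal lattices, it
uses twelve escalation tables, the class numbers of thirteen Hermitian lattices, and more than twenty
regular ternary forms. For $\qf{1,14}$ over $\Q{-7}$ it needs a computer check of the integers up to
about $3\cdot10^{11}$.

In this article we derive the classification from the universal lattices and two regular ternary
forms. The main tool is Lagrange's identity for the product of two represented numbers. It bounds
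the volume so sharply that few lattices remain to be discarded. Over fields of class number one it
also reduces regularity to finding one lattice of the given volume that represents the inert
\emph{primes}. This auxiliary lattice need not be regular, and we obtain it from a universal lattice
by elementary congruences. For $\qf{1,14}$ this takes a few lines.

\emph{The theorem of \cite{KKP} is not correct as stated.} Two of its lattices over $\Q{-15}$ fail to
represent $15$ and $35$ respectively, although they do so locally (Remark \ref{rmk:error}). We prove
that the other $66$ lattices are regular and that there are no more (Theorem \ref{thm:main}).

Several ingredients are not new. Watson's transformation \cite{Wa} was applied to Hermitian lattices
in \cite{CR} and \cite{KKP}. From \cite{KKP} we take the reduction to twelve fields, the idea of
testing two small represented numbers, the choice of the two ternary forms, and the congruence
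arguments in Lemma \ref{lem:primes}(b) and in the case of volume $3$ for $m=6,15$. The identities in
Lemma \ref{lem:product} are classical forms of quaternion multiplication; for the analogous
``trigroup'' property of binary quadratic forms see \cite{AT}. Reduction to primes is familiar from
the four square theorem, and is used for other universal forms in \cite{CHTW}.

\section{Preliminaries}

Let $E=\Q{-m}$, with $m$ positive and square-free, have discriminant $-D$, norm $N$ and ring of
integers $\Fro=\Z[\omega]$. Here $\omega=\frac{1+\sqrt{-m}}2$ if $m\equiv3\pmod4$, and
$\omega=\sqrt{-m}$ otherwise. Our lattices carry a positive definite Hermitian form $H$ with values
in $\Fro$, linear in the first variable, and $H(v)=H(v,v)$. A lattice is \emph{normal} if the numbers
$H(v)$ and the numbers $H(v,w)$ generate the same ideal. We scale normal lattices to be
\emph{primitive}, so that this ideal is $\Fro$. From now on $L$ is a primitive normal binary lattice.

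We write $n\ra L$ if $n=H(v)$ for some $v\in L$. A positive integer is \emph{eligible} for $L$ if it
is represented by $L_p=L\otimes\Z_p$ for every prime $p$. It is \emph{exceptional} if it is eligible
but not represented by $L$. Thus $L$ is \emph{regular} if it has no exceptional number. It is
\emph{universal} if it represents every positive integer.

One can write $L=\Fro e_1+\Fra e_2$ with a fractional ideal $\Fra$. The class of $\Fra$ is the
Steinitz class of $L$, and it is trivial exactly when $L$ is free. The \emph{volume} of $L$ is the
positive integer
\[
    d=dL=N\Fra\cdot\det(H(e_i,e_j)).
\]
A sublattice of index $k$ has volume $kd$. The free lattice with Gram matrix
$\left(\begin{smallmatrix}a&\alpha\\ \conj\alpha&b\end{smallmatrix}\right)$ is denoted by
$[a,\alpha,b]$, or by $\qf{a,b}$ if $\alpha=0$. An orthogonal sum of unary lattices is called
\emph{diagonal}. A unary sublattice of volume $1$ is always an orthogonal summand.

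For $m=5,6,10,15,23,31$, let $A$ be an ideal of norm $2$ with the form $x\conj y/2$. It is a nonfree
unary lattice of volume $1$. We write $\conj A$ for its conjugate, and $kA$ for $A$ with the form
multiplied by $k$. For $m=5,6,10,15$ the class number of $E$ is two, so every unary lattice is
$\qf{k}$ or $kA$. In these four cases the values of $A$ are those of
\[
    2x^2+2xy+3y^2,\qquad 2x^2+3y^2,\qquad 2x^2+5y^2,\qquad 2x^2+xy+2y^2.
\]

We quote three results, all of which are also used in \cite{KKP}.
\begin{itemize}
\item[(U)] The universal binary Hermitian lattices are the $25$ lattices marked with $\dag$ in Table
\ref{tbl:list} (\cite{EK1}, \cite{Iw}, \cite{KP}).
\item[(T1)] The form $x^2+5y^2+40z^2$ represents every positive integer that is not of the form
$4k+3$, $8k+2$ or $25^j(5k\pm2)$ (\cite[pp.~112--113]{D2}).
\item[(T2)] The form $2x^2+xy+2y^2+15z^2$ represents every positive integer that it represents over
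all $\Z_p$ (\cite{JKS}).
\end{itemize}

\begin{Lem}\label{lem:product}
\textup{(1)} If $v,w\in L$ are linearly independent, then
\[
    H(v)H(w)=N(H(v,w))+d\,N\Frb
\]
for a nonzero ideal $\Frb\subseteq\Fro$, which is principal exactly when $L$ is free. If $\Frb=\Fro$,
then $v,w$ is a basis of $L$.

\textup{(2)} Let $L$ be free. If $a,b\ra L$ and $c\ra\qf{1,d}$, then $ab\ra\qf{1,d}$ and $ac\ra L$.
\end{Lem}

\begin{proof}
(1) Write $v\wedge w=\gamma\,e_1\wedge e_2$ with $\gamma\in\Fra$, and put $\Frb=\gamma\Fra^{-1}$. The
Gram determinant of $v,w$ is $N(\gamma)d/N\Fra$, and $\Fro v+\Fro w$ has index $N\Frb$ in $L$.

(2) Take $\Fra=\Fro$. Then $H(v)H(w)=N(H(v,w))+dN(\gamma)$ for all $v,w\in L$, which is the first
assertion. For $w=H(e_1,v)e_2-H(e_2,v)e_1$ we have $H(w,v)=0$ and $\gamma=H(v)$. Hence $H(w)=dH(v)$
and $H(xv+yw)=H(v)(N(x)+dN(y))$.
\end{proof}

Note that $v$ and $w$ are independent whenever $H(v)H(w)$ is not a norm from $E$.

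\section{Watson transformation}

Put $N_p=N(\Fro\otimes\Z_p)$. If $p$ splits, then $N_p=\Z_p$. If $p$ is inert, the nonzero elements
of $N_p$ are those of even order. If $p$ ramifies, they are the $p$-adic integers in a subgroup of
index two in $\mathbb{Q}_p^\times$. This subgroup contains an element of order one, and its conductor
is $p^e$ with $e=\ord_pD$.

\begin{Lem}\label{lem:local}
Let $u$ be a unit of $\Z_p$ represented by $L_p$.
\begin{enumerate}
\item If $p$ is unramified, then $L_p$ represents all units. It represents all of $\Z_p$ unless $p$
is inert and $p^2\mid d$.
\item If $p$ is ramified, then $L_p$ represents $n\in\Z_p$ if and only if $n\in uN_p$ or
$n\in(pd/D)\Z_p$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $L_p\cong\qf{u,u'd}$ with a unit $u'$, and the first summand represents $uN_p$. Let
$n\notin uN_p$. In (1), $p$ is then inert and $\ord_pn$ is odd. So $n\in u'dN_p$ if $\ord_pd=1$, and
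$n-u'd\in uN_p$ if $\ord_pd=0$.

In (2), suppose first that $\ord_pn\le\ord_pd-e$. Then $n-u'dN(y)$ always lies in $n(1+p^e\Z_p)$,
which is disjoint from $uN_p$. So $n$ is not represented. Suppose next that $\ord_pn>\ord_pd-e$. If
$p=2$, choose $y$ with $\ord_p(dN(y))=\ord_pn+e-1$; then $n-u'dN(y)\in uN_p$. If $p$ is odd, both
summands take a value of order $\ord_pn$, and it suffices to recall that a unimodular binary
quadratic form over $\Z_p$ represents all units.
\end{proof}

Let $p$ be inert or ramified, and let $\Frp$ be the prime ideal above it. We call $p$ a \emph{descent
prime} of $L$ if $N\Frp\mid d$. By Lemma \ref{lem:local}, $L_p$ represents all of $\Z_p$ at every
other prime. For a descent prime $p$, the splitting $L_p\cong\qf{u,u'd}$ shows that
\[
    \Lambda=\{v\in L : p\mid H(v)\}
\]
is a sublattice with $L/\Lambda\cong\Fro/\Frp$. At $p$ it arises by multiplying the first basis
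vector by a generator of $\Frp$. The \emph{Watson transformation} $\lambda_pL$ is $\Lambda$ with the
form $H/N\Frp$. It is primitive and normal, its volume is $d/N\Frp$, and its Steinitz class is that
of $\Frp\Fra$.

\begin{Lem}\label{lem:watson}
Let $p$ be a descent prime of $L$. If $L$ is regular, then so is $\lambda_pL$. If $\lambda_pL$ is
regular, then no exceptional number of $L$ is divisible by $p$.
\end{Lem}

\begin{proof}
The values of $L$ divisible by $p$ are exactly $N\Frp$ times the values of $\lambda_pL$. The same
holds for every localization.
\end{proof}

\begin{Prop}\label{prop:fields}
If $L$ is regular, then $m\in\{1,2,3,5,6,7,10,11,15,19,23,31\}$. If moreover $L$ has an inert descent
prime $p$, then $p=2$, $m\in\{3,11\}$ and $d=4m^k$ with $k\ge0$.
\end{Prop}

\begin{proof}
Repeated transformations lead to a regular lattice with no descent prime. This lattice is universal,
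so (U) gives the fields.

Now transform only at the primes other than $p$. We reach a lattice $L'$ with $p^2\mid dL'$ that
represents all positive integers prime to $p$. It splits off $\qf1$, so $dL'\le n$ for every
$n\notin N(\Fro)$ prime to $p$. We have $2\in N(\Fro)$ only for $m=1,2,7$, and $3\in N(\Fro)$ only for
$m=2,3,11$. In every case at least two of $2,3,5,7$ lie outside $N(\Fro)$. Hence $dL'\le7$, so $p=2$
and $dL'=4$. This forces $3\in N(\Fro)$, and since $2$ is inert, $m=3$ or $11$.
\end{proof}

\section{Candidates of binary normal regular Hermitian lattices}\label{sec:candidates}

Throughout this section $L$ is regular. We show that it occurs in Table \ref{tbl:list}.

\Case{I [$m=1,2,3,7,11,19,23,31$]} Exactly one prime $\ell$ ramifies, and the ideal above it is
principal. By quadratic reciprocity, no inert prime lies in $N_\ell$. Let $q<q'$ be the two least
inert primes that are not descent primes, and let $u$ be a unit represented by $L_\ell$. By Lemma
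\ref{lem:local}, $1$ and $qq'$ are eligible if $u\in N_\ell$, and $q$ and $q'$ are eligible
otherwise. Since $qq'$ is not a norm, Lemma \ref{lem:product}(1) gives in both cases
\[
    d\le qq',\qquad\text{and}\qquad 2d\le qq'\ \text{ if $L$ is not free.}
\]

By Proposition \ref{prop:fields}, $d=d_0\ell^k$, where $d_0$ is the volume of a universal lattice, or
$d_0=4$ and $m=3,11$. For $m=23,31$ the universal lattices are not free, so $L$ is not free. Volume
$6$ for $m=1,2$ and volume $10$ for $m=2$ are impossible: by Lemma \ref{lem:local} the lattice would
be universal, contrary to (U). By Lemma \ref{lem:watson}, their multiples by powers of $2$ are
impossible too. What remains is shown in Table \ref{tbl:volumes}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l||l|c|l}\hline
$m$ & $qq'$ & $d$ & $m$ & $qq'$ & $d$\\ \hline
$1$ & $3\cdot7$ & $1,2,3,4,8,16$ & $11$ ($4\nmid d$) & $2\cdot7$ & $1,2,11$\\
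$2$ & $5\cdot7$ & $1,2,3,4,5,8,16,32$ & $11$ ($4\mid d$) & $7\cdot13$ & $4,44$\\
$3$ ($4\nmid d$) & $2\cdot5$ & $1,2,3,6,9$ & $19$ & $2\cdot3$ & $2$\\
$3$ ($4\mid d$) & $5\cdot11$ & $4,12,36$ & $23$ & $5\cdot7$ & $1$\\
$7$ & $3\cdot5$ & $1,2,3,7,14$ & $31$ & $3\cdot11$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{Volumes in Case I}\label{tbl:volumes}
\end{table}

For $m=19,23,31$ there is no descent prime, so $L$ is universal. For the other five fields $\Fro$ is
a principal ideal domain, and $L\cong\qf{1,d}$ if $1\ra L$. Suppose that $1\nra L$. Then
$u\notin N_\ell$ and $D\mid d$ by Lemma \ref{lem:local}, and $q,q'\ra L$.

(1) Let $m=1,3$, or $(m,d)=(7,7)$. A vector of norm $q$ belongs to a basis, so
$L\cong[q,\alpha,c]$ with $N(\alpha)\equiv-d\pmod q$. For given $d$, the isometry class depends only
on $\alpha$ modulo $q$ and up to units. The congruence has one solution in
$\Fro/q\Fro=\mathbb{F}_{q^2}$ if $q\mid d$, and $q+1$ solutions otherwise. For
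$(m,q)=(1,3),(3,2),(3,5)$ the units have $q+1$ distinct residues, so $L$ is determined by $d$. It is
therefore
\begin{align*}
    &[2,-1+\omega,3],\ [3,1,3],\ [3,-1+\omega,6] && (m=1;\ d=4,8,16),\\
    &[2,1,2],\ \qf{2,3},\ [2,1,5],\ [3,1+\omega,5],\ [5,2,8] && (m=3;\ d=3,6,9,12,36),
\end{align*}
since each of these has the stated volume and represents $q$. For $(m,d)=(7,7)$ the solutions are
$\pm\omega,\pm\comega$, and $L\cong[3,\omega,3]\cong[3,\comega,3]$.

(2) In each of the following cases, $a$ and $b$ are eligible, $ab$ is not a norm, and $ab<2d$. So
$L\cong[a,\alpha,b]$ with $N(\alpha)=ab-d$, by Lemma \ref{lem:product}(1).
\[
\begin{array}{c|cccc}
(m,d) & (2,8) & (2,16) & (7,14) & (11,11)\\ \hline
{[a,\alpha,b]} & [2,\omega,5] & [4,2,5] & [3,1,5] & [2,\omega,7]\text{ or }[2,\comega,7]
\end{array}
\]
In the last three cases the eligible number $n=7,7,11$, respectively, is exceptional. Indeed, a
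representation would give $an=N(z)+dN(y)$ with $z\equiv\conj\alpha y\pmod a$. This forces $y=\pm1$
and $z=\pm2(1\pm\omega)$, $\pm\sqrt{-7}$, $\pm\sqrt{-11}$, respectively, and the congruence fails.

(3) Let $(m,d)=(2,32)$ or $(11,44)$. Then $2$, respectively $4$, is not eligible. So $\lambda_2L$ is
a regular lattice of volume $16$, respectively $11$, that does not represent $1$. This contradicts
(2).

\Case{II [$m=5,6,10,15$]} All descent primes are ramified, and by (U) the transformations end at
$\qf1\perp A$. This has three consequences. Only ramified primes divide $d$. Every divisor of $d$ is
the volume of a regular lattice. Finally, $L$ is free exactly when the ideal of norm $d$ is not
principal. Among the ramified prime ideals of these fields, only $(\sqrt{-5})$ for $m=5$ is
principal.

If $d\le2$, then $L$ is universal by Lemma \ref{lem:local}. In particular, (U) shows that $d$ is odd
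unless $m=5$. Let $d\ge3$. Since $d$ determines the Steinitz class, there is only one possible
lattice $P_d$ with the summand $\qf1$, and only one possible lattice $Q_d$ with the summand $A$. We
claim that
\begin{equation}\label{eq:PQ}
    1\ra L\ \Longrightarrow\ L\cong P_d,\qquad\qquad 2,3\ra L\ \Longrightarrow\ L\cong Q_d.
\end{equation}
The first implication is clear. If vectors of norms $2$ and $3$ are dependent, they generate a unary
lattice of volume $1$, which must be $A$. If they are independent, then $6=N(\alpha)+d\,N\Frb$ with
$\alpha\in\Fro$, so $d\,N\Frb=5$ or $6$. The value $6$ requires $d=3$ and $N\Frb=2$. But then $L$ is
free and $\Frb$ is not principal, which is impossible. The value $5$ gives $L\cong[2,1,3]$, which is
free, so $m=10$ or $15$. Then $10=N(2x+y)+5N(y)$ has no solution, and $5$ is exceptional. This proves
\eqref{eq:PQ}.

Suppose that $d$ is a power of a prime $p$, or that $m=p=5$ and $d=10$. By Lemma \ref{lem:local},
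eligibility is decided at $p$. In all these cases $2,3\notin N_p$. So either $1$ is eligible or both
$2$ and $3$ are, and $L$ is $P_d$ or $Q_d$. Table \ref{tbl:PQ} lists these lattices with exceptional
numbers. Several numbers in one entry refer to the respective values of $m$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|ll|ll}\hline
$m$ & $d$ & $P_d$ & Exceptional & $Q_d$ & Exceptional\\ \hline
$5$ & $4$ & $\qf1\perp4A$ & $2$ & $A\perp\qf4$ & \\
$5$ & $8$ & $\qf{1,8}$ & & $A\perp8A$ & $11$\\
$5$ & $16$ & $\qf1\perp16A$ & $13$ & $A\perp\qf{16}$ & $11$\\
$5$ & $5$ & $\qf1\perp5A$ & & $A\perp\qf5$ & \\
$5$ & $10$ & $\qf{1,10}$ & & $A\perp10A$ & $13$\\
$6,15$ & $3$ & $\qf{1,3}$ & & $A\perp3A$ & \\
$6,15$ & $9$ & $\qf1\perp9A$ & $13$ & $A\perp\qf9$ & $26,35$\\
$10,15$ & $5$ & $\qf{1,5}$ & & $A\perp5A$ & $3,7$\\
$5,10,15$ & $25$ & $\qf1\perp25A$ & $11,6,11$ & $A\perp\qf{25}$ & $13,3,7$\\ \hline
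\end{tabular}
\medskip
\caption{Candidates in Case II}\label{tbl:PQ}
\end{table}

Each listed number $n$ is eligible by Lemma \ref{lem:local}. For $A\perp\qf9$ we have $n<36$, and
neither $n$ nor $n-9$ is a value of $A$. In every other case $n$ is less than the minimum of the
second summand and is not a value of the first.

Thus $d$ is not divisible by $16$, $9$ or $25$, and three volumes remain.

(1) Let $m=5$ and $d=20$. Then $\lambda_2L\cong\qf{1,10}$ and $\lambda_5L\cong A\perp\qf4$, so
$2,15\ra L$. As $3\in2N_5$ and $3\in15N_2$, the number $3$ is eligible. By \eqref{eq:PQ},
$L\cong A\perp\qf{20}$.

(2) Let $m=5$ and $d=40$. Then $\lambda_2L\cong A\perp\qf{20}$ and $\lambda_5L\cong\qf{1,8}$, so
$4,5\ra L$. Hence $1$ is eligible and $L\cong\qf{1,40}$.

(3) Let $m=15$ and $d=15$. Then $\lambda_3L\cong\qf{1,5}$, so $3\ra L$. Hence $L_5$ represents $2$
and $7$, and one of these is eligible. It is not $7$, by Lemma \ref{lem:product}(1), because $21$ is
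not a norm, $21<2d$, and $L$ is not free. So $2,3\ra L$ and $L\cong A\perp\qf{15}$.

\section{Complete list of binary regular Hermitian lattices}

It remains to prove that the nonuniversal candidates are regular.

\Case{I [$m=1,2,3,7,11$]} We use an old device. Let $\pi$ be a prime element of norm $2$ or $3$
above a split prime. In a nonzero $x\in\Fro$, replace every factor $\pi$ by $\conj\pi$, and change
the sign if necessary. The result has the same norm as $x$ and is congruent to $1$ modulo $\pi$. We
call this \emph{normalizing $x$ at $\pi$}.

For each column of the following table and each divisor $g$ of $f$, put
\[
    K(g)=\{(x,y)\in M : y\equiv tx \pmod g\}.
\]
This lattice has volume $N(g)\,dM$.
\[
\begin{array}{c|cccccc}
 & \text{(a)} & \text{(b)} & \text{(c)} & \text{(d)} & \text{(e)} & \text{(f)}\\ \hline
m & 1 & 2 & 2 & 3 & 3 & 7\\
M & \qf{1,1} & \qf{1,4} & \qf{1,2} & \qf{2,1} & \qf{1,1} & \qf{1,1}\\
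t & 1+\omega & 1 & 1+\omega & 0 & 2 & \omega^2\\
f & 4 & \omega & 4 & \sqrt{-3} & 6 & \comega\sqrt{-7}
\end{array}
\]

\begin{Lem}\label{lem:primes}
The lattice $K(g)$ represents every inert prime $q$ that does not divide $g$.
\end{Lem}

\begin{proof}
By (U), $q=H(v)$ for some $v=(x,y)\in M$. We modify $v$ until it lies in $K(g)$.

(a) Here $q\equiv3\pmod4$. After interchanging $x$ and $y$ if necessary, $y=(1+\omega)y'$ with $x$
and $y'$ prime to $2$. The four units represent all invertible classes modulo $(1+\omega)^3$.
Multiplying $y$ by a unit, we get $y'\equiv x\pmod{(1+\omega)^3}$, so $y\equiv(1+\omega)x\pmod4$.

(b) Here $q\equiv5,7\pmod8$, whereas odd norms are $1$ or $3$ modulo $8$. So $N(x)$ and $N(y)$ are
odd, and $x\equiv y\pmod\omega$.

(c) Here $N(x)$ is odd and $y\ne0$. If $N(y)$ is even, normalize $x$ and $y$ at $\pi=1+\omega$, and
replace $v$ by
\[
    \bigl((x+2y)/\pi,\ (x-y)/\pi\bigr).
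\]
This vector lies in $M$ and has the same norm, and its second coordinate is prime to $2$. So we may
assume that $y\equiv sx\pmod4$ with $N(s)$ odd. Then $q\equiv N(x)(1+2N(s))\pmod8$, which forces
$N(s)\equiv3\pmod4$, that is, $s\equiv\pm1\pm\omega\pmod4$. By changing the sign of $y$ and by
conjugating both coordinates, we reach $s\equiv1+\omega$.

(d) Here $q\equiv2\pmod3$, and norms are $0$ or $1$ modulo $3$. So $3\mid N(y)$.

(e) For the same reason $x$ and $y$ are prime to $3$. If $q$ is odd, one of them is divisible by
$2$, say $y$. The six units represent all invertible classes modulo $3$, so multiplying $y$ by a unit
gives $y\equiv2x\pmod3$. For odd $q$ this congruence then holds modulo $6$.

(f) As $q$ is not a norm, $xy\ne0$. Normalize $x$ and $y$ at $\comega$, which has norm $2$. In
$\Fro/(\sqrt{-7})=\mathbb{F}_7$ the element $q=x^2+y^2$ is a nonsquare, so $y/x$ is $\pm2$ or
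$\pm2^{-1}$. By interchanging $x,y$ and changing a sign we make it $2$. These operations preserve
$x\equiv y\equiv1\pmod{\comega}$. Finally, $\omega^2$ is $1$ modulo $\comega$ and $2$ modulo
$\sqrt{-7}$.
\end{proof}

For $m=11$ we first pass to a lattice with more symmetry.

\begin{Lem}\label{lem:eleven}
Over $\Q{-11}$, some binary lattice of volume $11$ represents all inert primes, and some binary
lattice of volume $44$ represents all odd inert primes.
\end{Lem}

\begin{proof}
Here $\omega\comega=3$. Give
\[
    M=\{(x_1,x_2,x_3)\in\Fro^3 : x_1+x_2+x_3=0,\ x_1\equiv x_2\equiv x_3 \pmod\omega\}
\]
the form $\frac13\sum x_i\conj{y_i}$. It is integral, since the sum vanishes modulo $\omega$ and
modulo $\comega$. The last congruence in the definition follows from the other conditions. So $M$ has
index $3$ in the lattice $x_1+x_2+x_3=0$, and $dM=3\cdot3/3^2=1$. The permutations of the coordinates
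and the map
\[
    \sigma(x_1,x_2,x_3)=(\conj{x_2}-\conj{x_3},\ \conj{x_3}-\conj{x_1},\ \conj{x_1}-\conj{x_2})/\comega
\]
send $M$ into itself and preserve $H(v)$. Let $K\subset M$ be defined by
$x_1\equiv x_2\pmod{\sqrt{-11}}$, and $K'\subset K$ by $x_2\equiv\omega x_1\pmod2$. Their volumes are
$11$ and $44$, and $(1,1,-2)\in K$ has norm $2$.

Let $q$ be an odd inert prime. By (U), $q=N(x)+N(y)$, and $xy\ne0$. Normalize $x$ and $y$ at
$\comega$, and put
\[
    z=(x-y)/\comega,\qquad v=(x_1,x_2,x_3)=(x+z,\ y-z,\ -x-y).
\]
Then $x_1-x_2=-\omega^2z$. Hence $v\in M$ and $H(v)=\frac12N(x+y)+\frac12N(x-y)=q$.

In $\Fro/(\sqrt{-11})=\mathbb{F}_{11}$ we have $3q=2(x_1^2+x_1x_2+x_2^2)$. As $2$ and $3q$ are
nonsquares, $x_1^2+x_1x_2+x_2^2$ is a square, so $x_2/x_1\in\{0,\infty,-1,1,-2,-\frac12\}$. Thus the
reduction of $v$ is proportional to a permutation of $(1,-1,0)$ or of $(1,1,-2)$. The map $\sigma$
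turns the first type into the second. So we may assume that $v\in K$.

Since $\sum N(x_i)$ is odd and $\sum x_i=0$, the $x_i$ reduce to the three nonzero elements of
$\Fro/2\Fro=\mathbb{F}_4$. After interchanging $x_1$ and $x_2$ if necessary, $v\in K'$.
\end{proof}

\begin{Prop}
All candidates in Case I are regular.
\end{Prop}

\begin{proof}
Let $d$ be a volume in Table \ref{tbl:volumes}. If $D\nmid d$, the only nonuniversal candidate is
$\qf{1,4}$, for $m=3,11$. If $N(x)+N(y)$ is odd, then $2$ divides $x$ or $y$. So $\qf{1,4}$
represents all odd positive integers, by (U). As $\lambda_2\qf{1,4}=\qf{1,1}$, it is regular by Lemma
\ref{lem:watson}.

Let $D\mid d$. Lemmas \ref{lem:primes} and \ref{lem:eleven} provide a lattice $K$ of volume $d$ that
represents every inert prime other than a descent prime. A positive integer $n$ prime to the descent
primes has the form
\[
    n=N(\gamma)\,q_1\cdots q_r
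\]
with $\gamma\in\Fro$ and inert primes $q_i\ra K$. Applying Lemma \ref{lem:product}(2) to one factor
at a time, we obtain
\[
    n\ra\qf{1,d}\ \text{ if $r$ is even},\qquad\qquad n\ra K\ \text{ if $r$ is odd}.
\]
Now $n\in N_\ell$ exactly when $r$ is even. By Lemma \ref{lem:local}(2), $n$ can be eligible for
$\qf{1,d}$ only if $r$ is even, and for $K$ only if $r$ is odd. Hence, by Lemma \ref{lem:watson},
each of $\qf{1,d}$ and $K$ is regular provided that its Watson transformations are regular.

Since $\lambda_p\qf{1,d}=\qf{1,d/N\Frp}$, induction on $d$ shows that all candidates $\qf{1,d}$ are
regular.

Next consider the ten lattices $K(g)$ given by (a) with $2\mid g$, by (b) and (d) with $g=f$, by (e)
with $\sqrt{-3}\mid g$, and by (f) with $g=\sqrt{-7}$. If $p$ is a descent prime of one of them and
$\Frp=(\pi)$, then $\pi\mid g$, and the norm of the vector $(1,t)$ is prime to $p$. Since $K(g)$ has
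the basis $(1,t),(0,g)$, it follows that $\lambda_pK(g)\cong K(g/\pi)$. This lattice is again one of
the ten, or $M$, or $\qf{1,2}$ in (a), or $\qf{1,4}$ in (e). So all ten are regular by induction. None
represents $1$, and their pairs $(m,d)$ are distinct. By Section \ref{sec:candidates}, they are the
ten candidates that do not represent $1$.
\end{proof}

\Case{II [$m=5,6,10,15$]} Let $p$ be ramified, and let $B$ be $\qf1$ or $A$. The vectors of $B$ with
norm divisible by $p$ form the sublattice $\Frp B$. With the form divided by $p$, this is $B$ if
$\Frp$ is principal, and the other one of $\qf1,A$ if not. This rule gives all the transformations
below.

\medskip
(1) For $m=6,15$, the lattices $\qf{1,3}$ and $A\perp3A$ are regular.

\begin{proof}
For both, $\lambda_3$ gives the universal lattice $\qf1\perp A$. So we need only consider $n$ prime
to $3$. Write $n=a+b$, where $a$ is a value of $\qf1$ and $b$ is a value of $A$. Then $a\equiv0,1$
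and $b\equiv0,2\pmod3$. If $n$ is eligible for $\qf{1,3}$, then $n\equiv1\pmod3$, so $3\mid b$ and
$b$ is a value of $\qf3$. If $n$ is eligible for $A\perp3A$, then $n\equiv2\pmod3$, so $3\mid a$ and
$a$ is a value of $3A$.
\end{proof}

(2) For $m=15$, the lattices $A\perp\qf{15}$ and $\qf{1,5}$ are regular.

\begin{proof}
Let $n$ be eligible for $L=A\perp\qf{15}$. Since $\lambda_5L=\qf{1,3}$, we may assume that
$5\nmid n$. Then $n\equiv\pm2\pmod5$ and $n\not\equiv1\pmod3$. The form in (T2) is a restriction of
$H$. Over $\Z_2$ it contains the hyperbolic plane $xy$. For odd $p$ it is equivalent over $\Z_p$ to
$3x^2+5y^2+15z^2$, which represents $n$; at $p=3$, note that $x^2+5z^2$ is isotropic. So $n\ra L$ by
(T2). Hence $L$ and $\lambda_3L=\qf{1,5}$ are regular.
\end{proof}

(3) All candidates for $m=5,10$ are regular.

\begin{proof}
Let $m=5$, and let $n$ be eligible for $\qf{1,40}$. Then $n\not\equiv3\pmod4$, $n\not\equiv2\pmod8$
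and $n\not\equiv\pm2\pmod5$. By (T1), the form $x^2+5y^2+40z^2$ represents $n$ or $n/5$. As
$5=N(\omega)$, we get $n\ra\qf{1,40}$ in both cases. So $\qf{1,40}$ is regular. Repeated application
of $\lambda_2$ gives $A\perp\qf{20}$, $\qf{1,10}$ and $A\perp\qf5$. Applying $\lambda_5$ and then
$\lambda_2$ gives $\qf{1,8}$ and $A\perp\qf4$. These are regular by Lemma \ref{lem:watson}.

The lattice $\qf1\perp5A$ contains $\qf{1,10}$, and for both the eligible numbers are the
$n\not\equiv\pm2\pmod5$. So it is regular. Finally, $\qf{1,5}$ over $\Q{-10}$ and $\qf{1,10}$ over
$\Q{-5}$ have the same underlying quadratic form $x^2+5y^2+10z^2+50w^2$.
\end{proof}

\begin{Thm}\label{thm:main}
Up to isometry, exactly $66$ primitive positive definite binary Hermitian lattices over imaginary
quadratic fields are normal and regular. They are listed in Table \ref{tbl:list}. Nine of them are
not diagonal, and the $25$ marked with $\dag$ are universal.
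\end{Thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}\hline
$m$ & Lattices\\ \hline
$1$ & $\qf{1,1}^\dag$, $\qf{1,2}^\dag$, $\qf{1,3}^\dag$, $\qf{1,4}$, $\qf{1,8}$, $\qf{1,16}$,\\
    & $[2,-1+\omega,3]$, $[3,1,3]$, $[3,-1+\omega,6]$\\
$2$ & $\qf{1,1}^\dag$, $\qf{1,2}^\dag$, $\qf{1,3}^\dag$, $\qf{1,4}^\dag$, $\qf{1,5}^\dag$,
      $\qf{1,8}$, $\qf{1,16}$, $\qf{1,32}$, $[2,\omega,5]$\\
$3$ & $\qf{1,1}^\dag$, $\qf{1,2}^\dag$, $\qf{1,3}$, $\qf{1,4}$, $\qf{1,6}$, $\qf{1,9}$,
      $\qf{1,12}$, $\qf{1,36}$, $\qf{2,3}$,\\
    & $[2,1,2]$, $[2,1,5]$, $[3,1+\omega,5]$, $[5,2,8]$\\
$5$ & $(\qf1\perp A)^\dag$, $\qf{1,2}^\dag$, $\qf{1,8}$, $\qf{1,10}$, $\qf{1,40}$,\\
    & $\qf1\perp5A$, $A\perp\qf4$, $A\perp\qf5$, $A\perp\qf{20}$\\
$6$ & $(\qf1\perp A)^\dag$, $\qf{1,3}$, $A\perp3A$\\
$7$ & $\qf{1,1}^\dag$, $\qf{1,2}^\dag$, $\qf{1,3}^\dag$, $\qf{1,7}$, $\qf{1,14}$, $[3,\omega,3]$\\
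$10$ & $(\qf1\perp A)^\dag$, $\qf{1,5}$\\
$11$ & $\qf{1,1}^\dag$, $\qf{1,2}^\dag$, $\qf{1,4}$, $\qf{1,11}$, $\qf{1,44}$\\
$15$ & $(\qf1\perp A)^\dag$, $\qf{1,3}$, $\qf{1,5}$, $A\perp3A$, $A\perp\qf{15}$\\
$19$ & $\qf{1,2}^\dag$\\
$23$ & $(\qf1\perp A)^\dag$, $(\qf1\perp\conj A)^\dag$\\
$31$ & $(\qf1\perp A)^\dag$, $(\qf1\perp\conj A)^\dag$\\ \hline
\end{tabular}
\medskip
\caption{The binary normal regular Hermitian lattices over $\Q{-m}$}\label{tbl:list}
\end{table}

\begin{proof}
Completeness and regularity were proved above. Two entries over the same field differ in their
volume, in their Steinitz class, or in whether they represent $1$. So they are not isometric.

The nine entries in square brackets do not represent $1$. If one of them were diagonal, it would be
$\qf{a,b}$ with coprime $a,b>1$ and $ab=d$. This leaves only $\qf{3,4}$ and $\qf{4,9}$ for $m=3$. But
these represent $1$ locally and not globally, so they are not regular.
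\end{proof}

\begin{Rmk}\label{rmk:error}
The list in \cite{KKP} consists of Table \ref{tbl:list} together with $A\perp\qf5$ and $A\perp\qf9$
over $\Q{-15}$, where $A$ is written as $[2,\omega,2]$. One can see directly that these two are not
regular. The positive values of $2x^2+xy+2y^2$ up to $35$ are
\[
    2,\ 3,\ 5,\ 8,\ 12,\ 17,\ 18,\ 20,\ 23,\ 27,\ 30,\ 32,
\]
and the least values of $N$ on $\Fro$ are $0,1,4,6,9,10$. Since $10,15,26,35$ are missing from the
first list,
\[
    15\nra A\perp\qf5\qquad\text{and}\qquad 35\nra A\perp\qf9.
\]
On the other hand, $4\cdot15=30+5\cdot6$ and $4\cdot35=2\cdot5^2+9\cdot10$ are represented by the
respective lattices. So $15$ and $35$ are represented at every odd prime, and $A$ alone represents all
of $\Z_2$. In \cite[Section 5]{KKP} both numbers fall among the small cases that are left to direct
verification.
\end{Rmk}

\begin{Rmk}
For $\qf{1,14}$ over $\Q{-7}$, the auxiliary lattice of Lemma \ref{lem:primes}\textup{(f)} is
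$[3,1,5]$. It was discarded in Section \ref{sec:candidates} because it does not represent $7$. It
nevertheless represents every inert prime, and this fact replaces the computer check in \cite{KKP}.
\end{Rmk}

\end{document}
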